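\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\pp}{\partial}
\newcommand{\A}{\alpha}
\newcommand{\D}{\delta}
\newcommand{\om}{\omega}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\title[Allen-Cahn layers in bounded domains]{A short construction of
transition layers for the Allen-Cahn equation in bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega\subset\R^3$ be a smooth bounded domain, divided in two by a
nondegenerate minimal surface that meets $\pp\Omega$ at a right angle. We give
a short proof of the theorem of Agudelo, del Pino and Wei that the Neumann
problem for $\A^2\Delta u+u(1-u^2)=0$ has, for all small $\A>0$, a solution
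with a transition layer along this surface, described up to an error $O(\A)$
in $H^1$. The position of the layer is found beforehand from a linear problem,
and the solution is then obtained from one contraction in $H^1(\Omega)$ with a
suitable norm.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminary discussion}
This paper concerns the problem
\begin{equation}\label{AC}
\A^2\Delta u+f(u)=0\quad\hbox{in }\Omega,\qquad
\pp_nu=0\quad\hbox{on }\pp\Omega,\qquad f(u)=u(1-u^2),
\end{equation}
in a smooth bounded domain $\Omega\subset\R^3$ with inner unit normal $n$.
For small $\A>0$ we look for solutions that pass from $-1$ to $+1$ across a
given surface, following the profile
\[
w(t)=\tanh(t/\sqrt2),\qquad w''+f(w)=0 .
\]

Modica \cite{Mo} showed that the interfaces of energy minimizers converge to
minimizers of perimeter. Conversely, Kohn and Sternberg \cite{KS} found
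solutions near isolated local minimizers of perimeter. Nondegenerate
interfaces that need not minimize were treated by Kowalczyk \cite{Ko} for
segments in planar domains, and by Sakamoto \cite{Sa} for planar disks in
$\R^3$. Pacard and Ritor\'e \cite{PR} proved existence near nondegenerate
minimal hypersurfaces in any dimension, including those that meet the boundary
orthogonally. Agudelo, del Pino and Wei \cite{ADW} considered portions of
complete embedded minimal surfaces of finite total curvature in $\R^3$, and
described the solution up to an error $O(\A)$ in $H^1$. Theirs is the theorem
we prove here.

The proofs in \cite{PR,ADW}, the shorter version of \cite{PR} given by Pacard
\cite{Pa} for closed manifolds, and its adaptation to boundaries by Hitomi
\cite{Hi}, all use an infinite dimensional Lyapunov-Schmidt reduction. The
position of the layer is an unknown, and the equation is replaced by a coupled
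system for this unknown, an inner correction and an outer correction.
De Philippis and Pigati \cite{DP} gave a variational proof on closed
manifolds. It rests on geometric measure theory and on convergence to Brakke
flow, and it gives concentration of the energy rather than an expansion of the
solution.

\subsection{Main result}
Let $M$ be a smooth embedded minimal surface, relatively closed in a
neighborhood of $\overline\Omega$, with unit normal $\nu$ and second
fundamental form $A$. Put $\M=M\cap\overline\Omega$. Our first assumption is:
\begin{itemize}
\item[(I)] $M$ meets $\pp\Omega$ orthogonally, and $\Omega\setminus\M$ is the
disjoint union of open sets $S^+$ and $S^-$, with $\pm\nu$ pointing into
$S^\pm$ along $\M$.
\end{itemize}
Thus $\M$ is a compact surface with smooth boundary $M\cap\pp\Omega$ and inner
conormal $\tau=n$. On $\pp\M$ let $\kappa=-\langle D_\nu n,\nu\rangle$ be the
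curvature of $\pp\Omega$ in the direction $\nu$, so that $\kappa=1/R$ for a
ball of radius $R$.\footnote{In \cite{ADW} this quantity is written
$\langle\pp n/\pp\nu,\nu\rangle$. The second variation formula and the example
of the ball in Section 2 of that paper show that the outer normal is meant in
that expression.} Our second assumption is nondegeneracy:
\begin{itemize}
\item[(II)] The only $h\in H^1(\M)$ with $\Delta_\M h+|A|^2h=0$ in $\M$ and
$\pp_\tau h+\kappa h=0$ on $\pp\M$ is $h=0$.
\end{itemize}
The hypotheses of \cite[Theorem 1]{ADW} imply these. We shall not need
completeness or finite total curvature.

Fix $\eta>0$ so small that the Fermi coordinates $x=y+z\nu(y)$, $y\in M$, are
defined and smooth at the points of $\overline\Omega$ within distance $2\eta$
of $M$. Let $\NN=\{x\in\Omega:\operatorname{dist}(x,M)<\eta\}$.

\begin{theo}\label{main}
Assume {\rm(I)} and {\rm(II)}. There are a constant $C$ and a smooth function
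$k$ on $M$, both independent of $\A$, with the following property. For every
sufficiently small $\A>0$, problem \eqref{AC} has a smooth solution $u_\A$
such that
\[
u_\A(x)=w\Big(\frac{z-h(y)}{\A}\Big)+r_\A(x)\quad\hbox{in }\NN,\qquad
u_\A=\pm1+r_\A\quad\hbox{in }S^\pm\setminus\NN,
\]
where $r_\A$ has $H^1$ and $L^\infty$ norms at most $C\A$ in each of these
regions, and $h=\A^2k$ satisfies
\begin{equation}\label{heq}
\Delta_\M h+|A|^2h=0\quad\hbox{in }\M,\qquad
\pp_\tau h+\kappa h=O(\A^2)\quad\hbox{on }\pp\M .
\end{equation}
\end{theo}

In \cite{ADW} the Jacobi equation is asserted at main order, with Robin datum
$O(\A)$, and in the proof there $h$ stands for the displacement divided by
$\A$. Theorem \ref{main} gives that statement in either normalization.

The proof is as follows. We write down an approximate solution $U$, and split
each perturbation as $\phi=aZ+v$, where $a$ is a function on $\M$, $Z$ is
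essentially $w'$, and $v$ is orthogonal to $w'$ across the layer. We measure
$a$ in $H^1(\M)$ and $v$ in the energy norm. In the resulting norm on
$H^1(\Omega)$, the error of $U$ is $O(\A^{3/2})$, the full linearized operator
has a bounded inverse, and the quadratic term has norm $O(\A^{-1})$ because
$w$ is odd. Since $\A^{3/2}\A^{-1}\to0$, the contraction principle applies.
There is no gluing system, no reduced equation, no blow-up argument, and no
dependence on an unknown surface to estimate. We also never expand the
Laplacian in coordinates adapted to the boundary.

Several ingredients are borrowed. The two correction terms in $U$ are the
leading ones of \cite{ADW}; we obtain both from one function. The coordinates
of Section \ref{tube} are a variant of the twisted Fermi coordinates of
\cite{PR}. Inverting the whole linearization at a good approximation is a
classical scheme, see for example \cite{MM}. The blockwise study of the
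linearized form under a splitting $aZ+v$ comes from the spectral estimates for
the parabolic problem, due to de Mottoni and Schatzman \cite{dMS} and Chen
\cite{Ch} and, with boundary contact, to Alikakos, Chen and Fusco \cite{ACF},
Abels and Moser \cite{AM} and Moser \cite{Ms}. Our contribution is to use this
splitting as the norm of the nonlinear stationary problem, where it makes the
reduction unnecessary. Apart from standard facts on Sobolev spaces and linear
equations, everything used is proved below.

Section \ref{jacobi} records the consequence of (II) that we need, and Section
\ref{geom} contains the geometry. The approximation is built in Section
\ref{approx}. In Section \ref{proof} we state three propositions and deduce
Theorem \ref{main}. They are proved in Sections \ref{linear} and \ref{rest}.

\section{The Jacobi operator with Robin condition}\label{jacobi}

For $a,b\in H^1(\M)$ let
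\[
Q(a,b)=\int_\M\big(\langle\nabla a,\nabla b\rangle-|A|^2ab\big)
-\int_{\pp\M}\kappa\,ab .
\]
This form is a compact perturbation of the scalar product of $H^1(\M)$, and by
(II) it has no kernel. By the Fredholm alternative,
\begin{equation}\label{Qiso}
Q:H^1(\M)\to H^1(\M)^*\quad\hbox{is an isomorphism.}
\end{equation}
In particular, given $\gamma\in C^\infty(\pp\M)$, we can solve
$Q(k,b)=-\int_{\pp\M}\gamma b$ for all $b$. By elliptic regularity $k$ is
smooth up to the boundary, and
\begin{equation}\label{keq}
\Delta_\M k+|A|^2k=0\quad\hbox{in }\M,\qquad
\pp_\tau k+\kappa k=\gamma\quad\hbox{on }\pp\M .
\end{equation}

\section{Geometrical preliminaries}\label{geom}

Throughout, $\A$ is small, and $C$ and the constants in $O(\cdot)$ do not
depend on $\A$.

\subsection{Two distance functions}
Extend the signed distance $z$ from $\NN$ to a smooth function on
$\overline\Omega$ with $\pm z\ge\eta$ in $S^\pm\setminus\NN$. Let
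$\rho\in C^\infty(\overline\Omega)$ be positive in $\Omega$ and equal to the
distance to $\pp\Omega$ near $\pp\Omega$.

Minimality says that $\Delta z=0$ on $\M$, and orthogonality says that
$\pp_nz=0$ on $\pp\M$. Hence $P=-\Delta z/z$ is smooth on $\overline\Omega$
and $K=-\pp_nz/z$ is smooth on $\pp\Omega$. Extend $K$ smoothly to
$\overline\Omega$. Then $\nabla\rho\cdot\nabla z+Kz$ vanishes on $\pp\Omega$,
so for some $m\in C^\infty(\overline\Omega)$ we have
\begin{equation}\label{PK}
\Delta z=-Pz,\qquad \nabla\rho\cdot\nabla z=m\rho-Kz\qquad
\hbox{in }\overline\Omega .
\end{equation}
If $\pm\lambda$ are the principal curvatures of $M$ at $y$, then
$\Delta z=-2\lambda^2z/(1-\lambda^2z^2)$ in $\NN$. Also, at $\pp\M$ we may
differentiate $n\cdot\nabla z=-Kz$ in the direction $\nu$, and there
$D^2z\,\nu=0$. These two remarks give
\begin{equation}\label{PKvalues}
P=|A|^2\ \hbox{ and }\ \nabla P\cdot\nabla z=0\ \hbox{ on }\M,\qquad
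K=\kappa\ \hbox{ on }\pp\M .
\end{equation}

\subsection{The tube}\label{tube}
The field $X=\nabla z+Kz\nabla\rho$ is tangent to $\pp\Omega$ and equals $\nu$
on $\M$. For small $\D\in(0,\eta)$, the flow of $X/(X\cdot\nabla z)$ therefore
gives coordinates $(p,z)\in\M\times(-\D,\D)$ on
$T=\{x\in\overline\Omega:|z|<\D\}$, in which $\Gamma=T\cap\pp\Omega$ becomes
$\pp\M\times(-\D,\D)$. At $z=0$ the Euclidean metric is the product metric.
So the volume element of $T$ and the area element of $\Gamma$ are
$(1+O(|z|))\,dp\,dz$, where $dp$ is area on $\M$ or length on $\pp\M$, and
\begin{equation}\label{metric}
\nabla u\cdot\nabla v=\langle\nabla_pu,\nabla_pv\rangle+u_zv_z
+O(|z|)\,|\nabla u||\nabla v| .
\end{equation}
Functions on $\M$ are regarded as functions on $T$ that depend only on $p$,
with the one exception of $k$ below. The number $\D$ is fixed, independently
of $\A$, in Step 1 of Section \ref{linear}.

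\subsection{Stretched variables}
Let $k\in C^\infty(\overline\Omega)$ be independent of $\A$ and satisfy
$k(y+z\nu(y))=k(y)$ in $\NN$. It will be chosen in Section \ref{approx}.
Define on $\overline\Omega$
\[
t=\frac{z-\A^2k}{\A},\qquad s=\frac\rho\A .
\]
From \eqref{PK} we get two exact identities, in which the operators of
\eqref{keq} already appear:
\begin{equation}\label{exact}
\Delta t=-Pt-\A(\Delta k+Pk)\ \hbox{ in }\Omega,\qquad
\pp_nt=-Kt-\A(\pp_nk+Kk)\ \hbox{ on }\pp\Omega .
\end{equation}
We shall often use that a fixed smooth function vanishing on $\M$ is
$O(|z|)=O(\A(1+|t|))$, and that one vanishing near $\M$ is $O(z^4)$. Since
$|\nabla z|=1$ and $\nabla z\cdot\nabla k=0$ near $\M$, and $|\nabla\rho|=1$
near $\pp\Omega$, we have
\begin{equation}\label{grads}
\begin{gathered}
\A^2|\nabla t|^2=1+O\big(\A^4(1+t^4)\big),\qquad
\A^2|\nabla s|^2=1+O(\A^2s^2),\\
\nabla\rho\cdot\nabla t=ms-Kt+O(\A),\qquad
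\nabla P\cdot\nabla t=O(1+|t|).
\end{gathered}
\end{equation}

We use the measures and weights
\[
d\mu=\A^{-1}dx\ \hbox{ in }\Omega,\qquad
d\sigma=\A^{-1}dS\ \hbox{ on }\pp\Omega,\qquad
\om=e^{-|t|/2},\qquad \om_b=e^{-(s+|t|)/2}.
\]
The functions $z$ and $\rho$ have independent gradients along their common
zero set $\pp\M$. Hence
\begin{equation}\label{mass}
\int_\Omega\om\,d\mu+\int_{\pp\Omega}\om\,d\sigma\le C,\qquad
\int_\Omega\om_b\,d\mu\le C\A .
\end{equation}
For a function $b$ on $\M$ and $1\le q<\infty$, integration in $z$ and
H\"older's inequality give
\begin{equation}\label{weights}
\begin{gathered}
\int_T\om|b|\,d\mu\le C\|b\|_{L^1(\M)},\qquad
\int_\Gamma\om|b|\,d\sigma\le C\|b\|_{L^1(\pp\M)},\\
\int_T\om_b|b|\,d\mu\le C\A^{1-1/q}\|b\|_{L^q(\M)} .
\end{gathered}
\end{equation}

A \emph{profile} is a smooth function $g(x,t)$ or $G(x,s,t)$, independent of
$\A$, which together with each of its derivatives is $O(e^{-2|t|/3})$ or
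$O(e^{-2(s+|t|)/3})$ respectively. Here $x\in\overline\Omega$, $s\ge0$,
$t\in\R$. We turn profiles into functions on $\overline\Omega$ by substituting
$s(x)$ and $t(x)$. They remain $O(\om)$, respectively $O(\om_b)$, after
multiplication by a polynomial in their stretched variables.

\begin{lemma}\label{average}
For profiles $g$, $G$, a function $b$ on $\M$, and $1\le q<\infty$,
\begin{align}
\int_Tg\,b\,d\mu&=\int_\M\Big(\int_\R g\,dt\Big)b
+O(\A)\|b\|_{L^1(\M)},\label{av1}\\
\int_\Gamma g\,b\,d\sigma&=\int_{\pp\M}\Big(\int_\R g\,dt\Big)b
+O(\A)\|b\|_{L^1(\pp\M)},\label{av2}\\
\frac1\A\int_TG\,b\,d\mu&=\int_{\pp\M}\Big(\int_\R\int_0^\infty G\,ds\,dt\Big)b
+O(\A^{1-1/q})\|b\|_{W^{1,q}(\M)}.\label{av3}
\end{align}
\end{lemma}

\begin{proof}
Since $t=z/\A+O(\A)$, we have
$g(x,t)\,d\mu=\big(g(p,z/\A)+O(\A\om)\big)\,dp\,dz/\A$, and likewise on
$\Gamma$. Integration in $z$ gives \eqref{av1} and \eqref{av2}, the tails
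$|z|\ge\D$ being exponentially small.

For \eqref{av3} let $\tilde G(x,s,t)=\int_s^\infty G(x,s',t)\,ds'$, which is
again a profile. By \eqref{grads},
\[
\operatorname{div}(\tilde G\,\nabla\rho)=-\A^{-1}G+O(\om_b).
\]
Multiply by $b$ and integrate by parts in $T$. Up to exponentially small terms
from $|z|=\D$,
\[
\frac1\A\int_TG\,b\,d\mu=\int_\Gamma\tilde G(x,0,t)\,b\,d\sigma
+O\Big(\int_T\om_b\,(|b|+|\nabla b|)\,d\mu\Big).
\]
Now use \eqref{av2}, \eqref{weights} and the trace inequality on $\M$.
\end{proof}

\section{The approximation}\label{approx}

\subsection{The corrector}
Let $\ell=\pp_t^2+f'(w)$ and $c_0=\int_\R w'^2\,dt$. Differentiating the
equation for $w$ gives $\ell w'=0$ and $\ell w''=6ww'^2$. Also
$\xi=w\sqrt{w'}$ satisfies $-\ell\xi=\frac32\xi$. The essential spectrum of
$-\ell$ is $[2,\infty)$, the function $w'$ has no zero, and $\xi$ has exactly
one. By Sturm's theory $0$ and $\frac32$ are the first two eigenvalues of
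$-\ell$, so that
\begin{equation}\label{gap}
\int_\R\big(v'^2-f'(w)v^2\big)\,dt\ge\frac32\int_\R v^2\,dt
\qquad\hbox{if }v\in H^1(\R),\quad\int_\R vw'\,dt=0 .
\end{equation}

\begin{lemma}\label{corrector}
There is a smooth function $\psi(s,t)$ on $[0,\infty)\times\R$, odd in $t$,
such that
\[
\psi_{ss}+\ell\psi=0,\qquad\psi_s(0,t)=tw'(t),
\]
and $\psi$ and all its derivatives are $O(e^{-s-|t|/\sqrt2})$. The function
$\psi_0(t)=\int_0^\infty\psi(s,t)\,ds$ satisfies
\begin{equation}\label{psi0}
\ell\psi_0=tw',\qquad
6\int_\R ww'^2\psi_0\,dt=\int_\R tw'w''\,dt=-\frac{c_0}2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{gap} and $f'\le1$, the form
$\beta(\psi,\varphi)=\iint(\nabla\psi\cdot\nabla\varphi-f'(w)\psi\varphi)$ is
coercive on the functions of $H^1((0,\infty)\times\R)$ that are odd in $t$.
The Lax-Milgram theorem gives an odd $\psi$ with
$\beta(\psi,\varphi)=-\int tw'\varphi(0,t)\,dt$ for odd $\varphi$. For even
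$\varphi$ both sides vanish, so $\psi$ is a weak solution.

Choose $C$ with $C\xi\ge tw'$ for $t>0$, and let $\bar\psi=Ce^{-s}\xi(t)$.
Let $\varphi$ be the odd function equal to $(\pm\psi-\bar\psi)_+$ for $t>0$.
Then
\[
\beta(\varphi,\varphi)=\beta(\pm\psi-\bar\psi,\varphi)
=\int_\R(\mp tw'-C\xi)\,\varphi(0,t)\,dt-\frac12\iint\bar\psi\varphi\le0 .
\]
So $\varphi=0$, that is, $|\psi|\le|\bar\psi|$. The bounds on the derivatives
follow from local elliptic estimates on unit disks and half disks.

Integrating the equation in $s$ gives $\ell\psi_0=tw'$. Finally,
$6\int ww'^2\psi_0=\int\psi_0\,\ell w''=\int w''\,\ell\psi_0=\int tw'w''$, and
an integration by parts evaluates the last integral.
\end{proof}

\subsection{The error}
We define, on all of $\overline\Omega$,
\[
U=w(t)+\Psi,\qquad\Psi=\A K\psi(s,t)+\A^2P\psi_0(t),
\]
and we compute $E=\Delta U+\A^{-2}f(U)$. Below $w,w',w''$ are evaluated at
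$t$. The chain rule, \eqref{exact}, \eqref{grads} and Lemma \ref{corrector}
give
\begin{align*}
\Delta w+\A^{-2}f(w)&=-Ptw'-\A(\Delta k+Pk)w'+O(\A^2\om),\\
\big(\Delta+\A^{-2}f'(w)\big)(\A^2P\psi_0)&=Ptw'+O(\A^2\om),\\
\big(\Delta+\A^{-2}f'(w)\big)(\A K\psi)&=F_1+O(\A\om_b),\\
\A^{-2}\big(f(U)-f(w)-f'(w)\Psi\big)&=-3K^2w\psi^2+O(\A\om_b+\A^2\om),
\end{align*}
where
\[
F_1=2K(ms-Kt)\psi_{st}+(K\Delta\rho+2\nabla K\cdot\nabla\rho)\psi_s
+2(\nabla K\cdot\nabla z)\psi_t .
\]
On $\pp\Omega$ we have $s=0$, $\pp_ns=1/\A$ and $\psi_s=tw'$, so
\eqref{exact} gives
\[
\pp_nU=-\A(\pp_nk+Kk)w'+\A\big(\psi\,\pp_nK-K^2t\psi_t\big)+O(\A^2\om).
\]

\subsection{The choice of $k$}
The profile $F=F_1-3K^2w\psi^2$ does not depend on $k$. Set
\begin{equation}\label{gamma}
\gamma(x)=\frac1{c_0}\int_\R\int_0^\infty F(x,s,t)\,w'(t)\,ds\,dt ,
\end{equation}
and let $k$ solve \eqref{keq} with this $\gamma$. Extend $k$ smoothly to $M$,
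and then to $\overline\Omega$ so that it is constant along the normals to $M$
in $\NN$. By \eqref{PKvalues}, $\Delta k+Pk=0$ on $\M$ and $\pp_nk+Kk=\gamma$
on $\pp\M$. These identities therefore hold in $\Omega$ and on $\pp\Omega$,
respectively, up to $O(|z|)$. We conclude that
\begin{equation}\label{error}
E=F+O(\A\om_b+\A^2\om),\qquad
\pp_nU=\A(g_{\rm odd}-\gamma w')+O(\A^2\om),
\end{equation}
where $g_{\rm odd}=(\psi\,\nabla\rho\cdot\nabla K-K^2t\psi_t)|_{s=0}$ is a
profile that is odd in $t$.

\section{The proof of Theorem \ref{main}}\label{proof}

\subsection{The norm}
Take smooth functions $\chi,\tilde\chi:\R\to[0,1]$ with
$\chi^2+\tilde\chi^2=1$, such that $\chi=1$ on $[-\D/2,\D/2]$ and $\chi$ is
supported in $(-\D,\D)$. Put
\[
Z=\chi(z)w'(t),\qquad Z_0=\chi(z)w'(z/\A).
\]
Then $Z-Z_0=O(\A\om)$. The difference $Z-w'(t)$ and its derivatives are
$O(\A^j\om)$ for every $j$, so in all expansions we may replace $Z$ by
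$w'(t)$. Let
\[
Y=\Big\{v\in H^1(\Omega):\int_{-\D}^\D v(p,z)Z_0\,dz=0
\ \hbox{ for a.e. }p\in\M\Big\}.
\]
Every $\phi\in H^1(\Omega)$ has a unique decomposition $\phi=aZ+v$ with
$a\in H^1(\M)$ and $v\in Y$, namely $a=\int\phi Z_0\,dz\big/\int ZZ_0\,dz$.
Writing $|\cdot|_q$ for the norm of $L^q(\Omega,d\mu)$, we define
\[
\|\phi\|^2=\|a\|_{H^1(\M)}^2+|\nabla v|_2^2+\A^{-2}|v|_2^2 .
\]
For each $\A$ this is a Hilbert norm on $H^1(\Omega)$, equivalent to the usual
one. We denote the dual norm by $\|\cdot\|_*$, and abbreviate
$\|a\|=\|a\|_{H^1(\M)}$.

The trace and Sobolev inequalities in $\Omega\subset\R^3$,
\[
\int_{\pp\Omega}v^2\,dS\le C\|v\|_{L^2}\|v\|_{H^1},\qquad
\int_\Omega v^4\,dx\le C\|v\|_{L^2}\|v\|_{H^1}^3,
\]
show that for $v\in Y$
\begin{equation}\label{vbounds}
|v|_2\le\A\|v\|,\qquad
|v|_4+\|v\|_{L^2(d\sigma)}\le C\A^{1/2}\|v\| .
\end{equation}
Combining this with \eqref{weights}, the embeddings of $H^1(\M)$ in $L^4(\M)$
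and $L^2(\pp\M)$, and $|\nabla Z|\le C\om/\A$, we get for all
$\phi\in H^1(\Omega)$
\begin{equation}\label{phibounds}
|\phi|_2+|\phi|_4+\|\phi\|_{L^2(d\sigma)}\le C\|\phi\|,\qquad
\|\phi\|_{H^1(\Omega)}\le C\A^{-1/2}\|\phi\| .
\end{equation}

\subsection{The contraction}
For $\phi,\varphi\in H^1(\Omega)$ let
\begin{align*}
B(\phi,\varphi)&=\int_\Omega\big(\nabla\phi\cdot\nabla\varphi
-\A^{-2}f'(U)\phi\varphi\big)\,d\mu,\\
R(\varphi)&=\int_\Omega E\varphi\,d\mu+\int_{\pp\Omega}\pp_nU\,\varphi\,d\sigma,\\
N(\phi)(\varphi)&=\A^{-2}\int_\Omega(3U\phi^2+\phi^3)\varphi\,d\mu .
\end{align*}
By Green's formula, $U+\phi$ is a weak solution of \eqref{AC} if and only if
\begin{equation}\label{fixed}
B\phi=R-N(\phi)\qquad\hbox{in }H^1(\Omega)^* .
\end{equation}

\begin{prop}\label{pB}
The map $B:H^1(\Omega)\to H^1(\Omega)^*$ is an isomorphism, and
$\|\phi\|\le C\|B\phi\|_*$.
\end{prop}

\begin{prop}\label{pR}
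We have $\|R\|_*\le C\A^{3/2}$.
\end{prop}

\begin{prop}\label{pN}
If $\|\phi_1\|,\|\phi_2\|\le r$, then
\[
\|N(\phi_1)-N(\phi_2)\|_*\le C(\A^{-1}r+\A^{-2}r^2)\|\phi_1-\phi_2\| .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $C_*$, independent of $\A$, with $\|B^{-1}R\|\le C_*\A^{3/2}$. On the
ball $\|\phi\|\le2C_*\A^{3/2}$ the map $\phi\mapsto B^{-1}(R-N(\phi))$ has
Lipschitz constant $O(\A^{1/2})$. For small $\A$ it is thus a contraction of
this ball into itself, and \eqref{fixed} has a solution with
$\|\phi\|\le C\A^{3/2}$. Put $u_\A=U+\phi$. Since
$f(u_\A)\in L^2(\Omega)$, elliptic regularity shows that $u_\A$ is bounded and
then smooth on $\overline\Omega$. Testing the equation with $(\pm u_\A-1)_+$
gives $|u_\A|\le1$.

By \eqref{phibounds}, $\|\phi\|_{H^1(\Omega)}\le C\A$. To bound $\phi$
pointwise, consider $\tilde\phi(x)=\phi(\A x)$ in $\Omega_\A=\A^{-1}\Omega$.
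By \eqref{error} and \eqref{phibounds},
\[
\Delta\tilde\phi+c\tilde\phi=O(\A^2),\qquad
\pp_n\tilde\phi=O(\A),\qquad
\|\tilde\phi\|_{L^4(\Omega_\A)}=\A^{-1/2}|\phi|_4\le C\A,
\]
where $c$, the difference quotient of $f$ between $U$ and $u_\A$, is uniformly
bounded. We apply the local maximum estimate for the Neumann problem
\cite[Chapter 5]{Li}. It bounds the supremum of a solution on a unit ball by a
constant times the sum of its $L^4$ norm on the doubled ball and the suprema
of the data, all balls being intersected with the domain. The constant depends
only on $\sup|c|$ and on the Lipschitz character of the domain at unit scale,
so it is uniform in $\A$. Hence $\|\phi\|_{L^\infty}\le C\A$.

Next, $|\Psi|+\A|\nabla\Psi|\le C(\A\om_b+\A^2\om)$. By \eqref{mass}, $\Psi$
is also $O(\A)$ in $H^1(\Omega)$ and in $L^\infty(\Omega)$. Therefore
\[
\|u_\A-w(t)\|_{H^1(\Omega)}+\|u_\A-w(t)\|_{L^\infty(\Omega)}\le C\A .
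\]
In $\NN$ we have $t=(z-h(y))/\A$ with $h=\A^2k$, and \eqref{heq} follows from
\eqref{keq}. In $S^\pm\setminus\NN$ we have $\pm t\ge\eta/(2\A)$, so
$w(t)\mp1$ and its gradient are exponentially small there.
\end{proof}

\section{The linear problem}\label{linear}

Here we prove Proposition \ref{pB}, by showing that $B$ is almost block
diagonal with respect to the splitting $\phi=aZ+v$.

\medskip\noindent
\emph{Step 1. $B$ is coercive on $Y$.}
Let $V=3w(z/\A)^2-1$. Then $V=-f'(U)+O(\A)$, and $V\ge\frac32$ where
$|z|\ge\D/2$. Let $v\in Y$. For almost every $p$, the function
$\chi v(p,\cdot)$ belongs to $H^1(\R)$ and is orthogonal to $w'(z/\A)$, so
\eqref{gap} applies to it after scaling. On the support of $\tilde\chi$ we use
$V\ge\frac32$. The usual localization identity
\[
v_z^2=(\chi v)_z^2+(\tilde\chi v)_z^2-(\chi'^2+\tilde\chi'^2)v^2
\]
then gives, for $\A$ small depending on $\D$,
\[
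\int_{-\D}^\D(v_z^2+\A^{-2}Vv^2)\,dz
\ge\Big(\frac3{2\A^2}-C_\D\Big)\int_{-\D}^\D v^2\,dz
\ge\A^{-2}\int_{-\D}^\D v^2\,dz .
\]
Integrate in $p$, use \eqref{metric} in $T$, and use $V\ge\frac32$ outside
$T$. We obtain
\[
B(v,v)\ge\A^{-2}|v|_2^2-C_1(\D+\A)\|v\|^2,
\]
where $C_1$ does not depend on $\D$, because neither $U$ nor the flow of
Section \ref{tube} does. Since $f'\le1$, we also have
$B(v,v)\ge|\nabla v|_2^2-\A^{-2}|v|_2^2$. Add this to twice the previous
inequality, and fix $\D\le1/(8C_1)$. For small $\A$ the result is
\begin{equation}\label{vv}
B(v,v)\ge\tfrac16\|v\|^2\qquad\hbox{for }v\in Y .
\end{equation}

\medskip\noindent
\emph{Step 2. On the functions $aZ$, $B$ is close to $c_0Q$.}
Let $LZ=\Delta Z+\A^{-2}f'(U)Z$. Green's formula gives, for
$\varphi\in H^1(\Omega)$,
\begin{equation}\label{green}
B(aZ,\varphi)=\int_T\nabla a\cdot(Z\nabla\varphi-\varphi\nabla Z)\,d\mu
-\int_Ta\varphi\,LZ\,d\mu-\int_\Gamma a\varphi\,\pp_nZ\,d\sigma .
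\end{equation}
From $\ell w'=0$, $f'(U)=f'(w)-6w\Psi-3\Psi^2$, \eqref{exact} and
\eqref{grads}, we find
\begin{equation}\label{LZ}
\begin{aligned}
-LZ&=P(tw''+6ww'\psi_0)+6\A^{-1}Kww'\psi+O(\A\om+\om_b),\\
-\pp_nZ&=Ktw''+O(\A\om).
\end{aligned}
\end{equation}
Take $\varphi=aZ$ in \eqref{green}. The first integrand becomes
$Z^2|\nabla a|^2$, and its integral is
$c_0\int_\M|\nabla a|^2+O(\A)\|a\|^2$ by \eqref{metric} and \eqref{av1}. To
the other two integrals we apply \eqref{weights} and Lemma \ref{average} with
$b=a^2$ and $q=4/3$. This is allowed because
$\|a^2\|_{W^{1,4/3}(\M)}\le C\|a\|^2$, by the embedding of $H^1(\M)$ in
$L^4(\M)$. Recalling \eqref{PKvalues} and $\int_0^\infty\psi\,ds=\psi_0$, we
see that together they equal
\[
\Big(\int_\R\big(tw'w''+6ww'^2\psi_0\big)\,dt\Big)
\Big(\int_\M|A|^2a^2+\int_{\pp\M}\kappa a^2\Big)+O(\A^{1/4})\|a\|^2 .
\]
By \eqref{psi0} the first factor is $-c_0$. Hence
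\begin{equation}\label{aa}
B(aZ,aZ)=c_0Q(a,a)+O(\A^{1/4})\|a\|^2 .
\end{equation}

\medskip\noindent
\emph{Step 3. The mixed terms are small.}
Take $\varphi=v\in Y$ in \eqref{green}. Since $Z_0$ does not depend on $p$,
differentiating the condition that defines $Y$ gives
$\int Z_0\nabla_pv\,dz=0$. By \eqref{metric}, and since
$Z=Z_0+O(\A\om)$ and $zZ=O(\A\om)$,
\[
\int_TZ\,\nabla a\cdot\nabla v\,d\mu
=\frac1\A\int_\M\Big\langle\nabla a,\int_{-\D}^\D Z_0\nabla_pv\,dz\Big\rangle dp
+O(\A)\|a\|\|v\|=O(\A)\|a\|\|v\| .
\]
Next, $|\nabla_pZ|+|z||\nabla Z|\le C\om$, so \eqref{metric} gives
$|\nabla a\cdot\nabla Z|\le C\om|\nabla a|$. By \eqref{LZ},
$|LZ|\le C(\om+\A^{-1}\om_b)$ and $|\pp_nZ|\le C\om$. Using \eqref{weights},
with $b=a^2$ and $q=2$ for the weight $\om_b$, we get
\[
|\nabla a\cdot\nabla Z|_2\le C\|a\|,\qquad
|a\,LZ|_2\le C\A^{-3/4}\|a\|,\qquad
\|a\,\pp_nZ\|_{L^2(d\sigma)}\le C\|a\| .
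\]
The Cauchy-Schwarz inequality and \eqref{vbounds} now yield
\begin{equation}\label{av}
|B(aZ,v)|\le C(\A+\A^{1/4}+\A^{1/2})\|a\|\|v\|\le C\A^{1/4}\|a\|\|v\| .
\end{equation}

\medskip\noindent
\emph{Conclusion.}
Define
\[
B_0(a_1Z+v_1,\,a_2Z+v_2)=c_0Q(a_1,a_2)+B(v_1,v_2).
\]
By \eqref{Qiso}, \eqref{vv} and the Lax-Milgram theorem, $B_0$ is an
isomorphism whose inverse is bounded independently of $\A$. By \eqref{aa},
polarization and \eqref{av}, the operator norm of $B-B_0$ is $O(\A^{1/4})$.
A Neumann series gives Proposition \ref{pB}. \qed

\section{The error and the nonlinear term}\label{rest}

\begin{proof}[Proof of Proposition \ref{pR}]
By \eqref{mass}, the remainders in \eqref{error} have norm $O(\A^{3/2})$ in
$L^2(d\mu)$ and $L^2(d\sigma)$ respectively. By \eqref{phibounds} they
contribute $O(\A^{3/2})$ to $\|R\|_*$. It remains to estimate
\[
R_0(\varphi)=\int_\Omega F\varphi\,d\mu
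+\A\int_{\pp\Omega}(g_{\rm odd}-\gamma w')\varphi\,d\sigma .
\]
Since $|F|_2\le C\A^{1/2}$, \eqref{vbounds} gives
$|R_0(v)|\le C\A^{3/2}\|v\|$ for $v\in Y$. For $\varphi=aZ$ we use
\eqref{av3} with $q=2$ and \eqref{gamma} in the first integral. In the second
we use \eqref{av2} and $\int_\R g_{\rm odd}\,w'\,dt=0$. Thus
\[
R_0(aZ)=\A c_0\int_{\pp\M}\gamma a-\A c_0\int_{\pp\M}\gamma a
+O(\A^{3/2})\|a\|=O(\A^{3/2})\|a\| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{pN}]
It suffices to show that, for $\varphi_i=a_iZ+v_i\in H^1(\Omega)$,
\begin{equation}\label{multi}
\Big|\int_\Omega U\varphi_1\varphi_2\varphi_3\,d\mu\Big|
\le C\A\prod_{i=1}^3\|\varphi_i\|,\qquad
\Big|\int_\Omega\varphi_1\varphi_2\varphi_3\varphi_4\,d\mu\Big|
\le C\prod_{i=1}^4\|\varphi_i\| .
\end{equation}
The second bound follows from \eqref{phibounds}. In the first, expand the
product. Any term containing some $v_i$ is estimated by H\"older's inequality,
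using $|v_i|_2\le\A\|v_i\|$ and the $L^4$ bound \eqref{phibounds} for the two
other factors. The only remaining term is $\int_TUZ^3a_1a_2a_3\,d\mu$. Here
$UZ^3=ww'^3+O(\A\om)$, and $ww'^3$ is odd. By \eqref{av1} and \eqref{weights}
this term is at most $C\A\|a_1a_2a_3\|_{L^1(\M)}\le C\A\prod\|a_i\|$, which
proves \eqref{multi}.
\end{proof}

\end{document}
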